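\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\D{\mathcal D}
\def\K{\mathcal K}
\def\J{\mathcal J}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\M{{\overline{\mathcal M}}}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\p{\partial}
\def\f{{\mathbf f}}
\def\g{{\mathbf g}}
\def\t{{\mathbf t}}
\def\bs{{\mathbf s}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bw{{\mathbf w}}
\def\la{\lambda}
\def\eps{\epsilon}
\def\gL{\Lambda}
\def\lan{\langle}
\def\ran{\rangle}
\def\ev{\operatorname{ev}}
\def\ft{\operatorname{ft}}
\def\sgn{\operatorname{sgn}}
\def\Sym{\operatorname{Sym}}

\title[Explicit reconstruction by boundary twists]
{Permutation-equivariant quantum K-theory: \\ explicit reconstruction by boundary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Givental proved that the range of the J-function of permutation-equivariant quantum K-theory is preserved by certain exponentials of $q$-difference operators, and that it can be reconstructed from one point when the K-ring is generated by line bundles. We give a direct proof, which needs no Riemann--Roch theorem, no localization, and no cohomological Gromov--Witten theory. It rests on one observation: the range does not change when the virtual structure sheaves are twisted by boundary divisors whose multiplicities depend only on the tail being cut off.
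\end{abstract}

\maketitle

\section*{Cutting off tails}

Givental's paper \cite{VIII} studies the range of the permutation-equivariant J-function of a target space $X$,
\[ \J(\t)=1-q+\t(q)+\sum_{\alpha,n,d}\phi_\alpha Q^d\lan \frac{\phi^\alpha}{1-qL};\t(L),\dots,\t(L)\ran^{S_n}_{0,1+n,d}. \]
Its main results, Theorems 1 and 2 below, are deduced there from the adelic characterization of this range. We argue differently. A value of $\J$ is multiplied by the $q$-exponential of a new variable $y$ (Lemma 3), and then $y$ is replaced with $yPq^{Q\p_Q}$ (Lemma 2). Each of these operations is a twist by boundary divisors, and such twists merely change the input $\t$ (Lemma 1).

\medskip

{\tt Notation.} As in \cite{VIII}, $P_1,\dots,P_K$ are line bundles such that the classes $p_i=-c_1(P_i)$ form a nef basis of $H^2(X;\QQ)$. We write $d_i=p_i(d)$, $P^a=\prod P_i^{a_i}$ and $a.d=\sum a_id_i$.

A {\em variable} is a formal generator $x$ with $\Psi^kx=x^k$. The ground $\la$-algebra is $\gL=\gL'[[Q]]$, where $Q_1,\dots,Q_K$ are Novikov's variables. For convergence, $\gL$ is taken complete with respect to a multiplicative filtration by ideals $F^n$, where $\Psi^kF^n\subset F^{kn}$ and variables have order one. Put $\gL_+=F^1$. The sign $\equiv$ means congruence modulo $\gL_+$, and {\em small} means $\equiv 0$.

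The space $\K$ of rational functions of $q$ with values in $K^0(X)\otimes\gL$ is the sum of the space $\K_+$ of Laurent polynomials and the space $\K_-$ of functions regular at $0$ and vanishing at $\infty$. The words ``rational'' and ``polynomial'' are understood modulo each $F^n$. Let $\L^\circ$ be the set of values of $\J$ on small inputs. Thus $\f\equiv 1-q$ lies in $\L^\circ$ exactly when
\begin{equation}\label{test} \f=\J([\f]_+-1+q). \end{equation}
For small $t\in K^0(X)\otimes\gL$, let $S_t^{-1}\phi_\alpha$ be the coefficient of a new variable $y$ in $\J(t+y\phi_\alpha)$, and extend $S_t^{-1}$ linearly over $\gL[q,q^{-1}]$. The cone considered in \cite{VIII} is
\[ \L=\bigcup_t\,(1-q)T_t,\qquad T_t:=S_t^{-1}\K_+ . \]
By \cite{VII}, $\L^\circ$ is the part of $\L$ where $\f\equiv 1-q$. The proof there is adelic, so we will prove this again instead of using it.

\medskip

{\tt Prerequisites.} Besides the definitions of \cite{I}, we use two basic properties of virtual structure sheaves \cite{Lee}.

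(i) The map forgetting a marking is the universal curve, and it pulls $\O^{vir}$ back to $\O^{vir}$.

(ii) The Gysin pull-back of $\O^{vir}$ to a stratum of curves with chosen nodes equals the Gysin pull-back of the product of the sheaves $\O^{vir}$ of the pieces along the diagonals $X\to X\times X$, one for each node.

Both come from canonical compatibilities of obstruction theories, and so respect permutations of the markings and of the pieces. They are established for projective $X$. For other K\"ahler targets they belong to the standing assumptions of the theory, here as in \cite{VIII}.

We also use two formal devices. The first is {\em splitting}. Modulo $F^n$, an input is a finite sum
\begin{equation}\label{generic} \t=\sum_r\la_rQ^{d(r)}\,V_r\,q^{b_r},\qquad \la_r\in\gL',\ V_r\in K^0(X). \end{equation}
We will apply explicit operators to $\J(\t)$ and verify (\ref{test}) for the result. This is an identity between universal power series in $Q$ and the $\Psi^k(\la_rQ^{d(r)})$. The first $N$ power sums of $N$ variables are algebraically independent, so it suffices to verify it when each $\la_r$ is a sum of new variables. Allowing repeated terms in (\ref{generic}), {\em we may assume that the $\la_r$ are distinct variables}. The same applies to any other small parameters. Variables already singled out are treated like $Q$.

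The second is {\em iteration}. A map $\bs\mapsto\bs+R(\bs)$ on small vectors is bijective if $R$ takes congruences modulo $F^n$ to congruences modulo $F^{n+1}$, and its inverse has the same form. We denote such terms $R$ by dots. They include terms with a small constant factor, terms at least quadratic in $\bs$, and terms involving $\Psi^k\bs$ with $k>1$.

\medskip

For the rest of this section $\gL=\QQ[[x]]$, where $x=(x_1,\dots,x_N)$ is a list of variables beginning with $Q_1,\dots,Q_K$. Exponents $\gamma\in\ZZ_{\geq0}^N$ are called {\em weights}, and the degree of a curve is regarded as a weight by $x^d=Q^d$. Consider inputs $\t=\sum_{\gamma\neq0}x^\gamma\t_\gamma$ with $\t_\gamma\in K^0(X)[q,q^{-1}]$. Classes in $K^0(X)$ are represented by $\ZZ/2$-graded bundles, and permutations of tensor factors obey the sign rule.

Let $M_\gamma$ be the stack of genus-0 stable maps to $X$ with one marking numbered $0$, the {\em root}, and an unordered set of further markings $i$ with weights $w_i\neq0$, such that $d+\sum w_i=\gamma$. It is a finite disjoint union of quotients of spaces $X_{0,1+n,d}$ by products of symmetric groups.

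A node divides the curve in two, and the part without the root is a {\em tail}. The weight of a tail is its degree plus the weights of its markings. By stability, a tail (or the whole curve) is strictly heavier than any marking or smaller tail in it. In particular, {\em distinct tails of equal weight are disjoint}.

Forgetting the map, but not the degrees of the components, sends $M_\gamma$ to an Artin stack $\mathfrak M_\gamma$ of weighted curves (cf. \cite{Cos}). It is \'etale over the stack of prestable curves with a root and unordered markings. Hence it is smooth, and its boundary has normal crossings, with one branch for each node. Let $\Delta_\beta$ be the union of the branches whose tail has weight $\beta$. Line bundles of boundary divisors on $M_\gamma$ are always pulled back from $\mathfrak M_\gamma$.

For any integer-valued function $\mu$ of weights, define on $M_\gamma$ the class
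\[ W^\mu_\gamma(\t)=\O^{vir}\otimes\O\Big(-\sum_\beta\mu(\beta)\Delta_\beta\Big)\otimes\bigotimes_{i\neq0}\t_{w_i}(L_i), \]
where the coefficients of $\t_{w_i}$ are pulled back by $\ev_i$, and put
\[ \J^\mu(\t)=1-q+\t+\sum_\gamma x^\gamma\,(\ev_0)_*\left(\frac{(qL_0)^{\mu(\gamma)}}{1-qL_0}\,W^\mu_\gamma(\t)\right). \]
Expanding the tensor powers of $\t$ shows that $\J^0=\J$.

\medskip

{\tt Lemma 1.} {\em $\J^\mu(\t)\in\L^\circ$ for every $\mu$.}

\medskip

{\tt Proof.} Fix a weight $\beta\neq 0$, and let $\mu'$ be obtained from $\mu$ by adding $1$ to $\mu(\beta)$. We claim that
\begin{equation}\label{step} \J^{\mu'}(\t)=\J^\mu(\t-x^\beta\bu),\qquad \bu(q):=(\ev_0)_*\left((qL_0)^{\mu(\beta)}W^\mu_\beta(\t)\right). \end{equation}
Curves in $M_\beta$ have no tails or markings of weight $\beta$. So the coefficients of $x^\beta$ agree, because $qL_0/(1-qL_0)=1/(1-qL_0)-1$.

Now let $\gamma\neq\beta$. Let $\iota_k$ be the map to $\mathfrak M_\gamma$ from the stack of curves with a chosen set of $k$ tails of weight $\beta$, and let $\sgn$ be the sign character of permutations of these tails. There is an exact sequence
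\[ 0\to\O(-\Delta_\beta)\to\O\to\iota_{1*}\sgn\to\iota_{2*}\sgn\to\cdots. \]
Indeed, locally $\Delta_\beta=\{h_1\cdots h_r=0\}$, and the complex starting at $\O$ is the tensor product of the complexes $\O\to\O/h_j$. Therefore
\[ W^{\mu'}_\gamma(\t)=\sum_{k\geq0}(-1)^k\,\iota_{k*}\left(\sgn\otimes\,\iota_k^!W^\mu_\gamma(\t)\right). \]

In the $k$th term, replace each chosen tail with a marking of weight $\beta$. The remaining {\em trunk} again lies in $M_\gamma$. So this term lives on
\[ \left(M_{\gamma,k}\times_{X^k}M_\beta^k\right)/S_k, \]
where $M_{\gamma,k}$ parameterizes trunks with a chosen sequence of $k$ distinct markings of weight $\beta$. A node of the trunk, or of a chosen tail, cuts off the same weight before and after gluing. The branch of $\Delta_\beta$ given by the $j$th gluing node has conormal bundle $L_j\boxtimes L_0$. By (ii), $\iota_k^!W_\gamma^\mu(\t)$ is thus the product of

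--- the class $W^\mu_\gamma(\t)$ of the trunk, without inputs at the chosen markings;

--- the classes $(L_j\boxtimes L_0)^{\mu(\beta)}W^\mu_\beta(\t)$ of the tails, $j=1,\dots,k$.

\noindent By the K\"unneth formula, push-forward to $M_{\gamma,k}$ turns the latter into $\bigotimes_j\bu(L_j)$, with $S_k$ permuting the factors. By the sign rule, the coefficient $(-1)^k\sgn$ changes $\bu$ into $-\bu$. Pushed forward to the stack $M_\gamma$ of trunks, the sum over $k$ is therefore the binomial expansion of $W^\mu_\gamma(\t-x^\beta\bu)$. Since $\ev_0$ and $L_0$ of the glued curve are those of the trunk, (\ref{step}) follows.

As $\bu$ does not depend on $\t_\beta$, we also have $\J^\mu(\t)=\J^{\mu'}(\t+x^\beta\bu)$. Modulo $F^n$ only finitely many values of $\mu$ matter, and finitely many steps up or down bring them to $0$. Hence $\J^\mu(\t)$ satisfies (\ref{test}) modulo every $F^n$. \qed

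\section*{Divisor relations and $\D_q$-modules}

Suppose that $\gL$ is an algebra of power series, with any coefficients, in a list $x$ of variables beginning with $Q_1,\dots,Q_K$. The main case is $x=Q$. A {\em translation} is an operator
\[ A=q^bP^aq^{\ell\, x\p_x}, \]
where $b\in\ZZ$, and $\ell$ is an integer vector whose first $K$ components form $a$. It multiplies $x^\gamma$ by $P^aq^{\nu(\gamma)}$, where $\nu(\gamma):=b+\ell.\gamma$. In the next two lemmas $y$ is a new variable.

\medskip

{\tt Lemma 2.} {\em For every translation $A$, the map
\[ \sigma:\ \sum_m\f_m\,y^m\mapsto\sum_m(A^m\f_m)\,y^m \]
preserves $\L^\circ$ over $\gL[[y]]$.}

\medskip

{\tt Proof.} By splitting, we are in the setting of Lemma 1, with $\ell$ extended by zeros to $y$ and the other new variables. Pass to the finite covering of $M_\gamma$ on which one marking $i\neq0$ is chosen. On the universal curve, with its sections $s_j$ and its map $f$ to $X$, take
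\[ \mathcal N=f^*P^{-a}\otimes\O\Big(b\,s_i+\sum_{j\neq0}(\ell.w_j)\,s_j\Big). \]
This bundle has degree $\nu(\gamma)$ on a fiber. On a tail of weight $\beta$ it has degree $\nu(\beta)$ if the tail contains $i$, and $\ell.\beta$ otherwise.

Locally on the Artin stack, each tail $\Theta$ sweeps out a Cartier divisor $[\Theta]$ in the universal curve. On the two components meeting at the node of $\Theta$, this divisor has degree $-1$ (inside $\Theta$) and $+1$ (outside), and on all others it has degree $0$. So its degree is $-1$ on $\Theta$, and $0$ on every other tail and on the whole fiber. It follows that
\[ \mathcal N\otimes\O\Big(\sum_\Theta\deg(\mathcal N|_\Theta)\,[\Theta]-\nu(\gamma)\,s_0\Big) \]
has degree $0$ on all tails and on the whole fiber, hence on each component. The fibers are trees of rational curves, so this bundle is pulled back from the base.\footnote{If $P^a$ is only a topological bundle, apply the Leray spectral sequence to the integral first Chern class, using that the fibers have $H^1=0$.} Comparing its restrictions to $s_0$ and $s_i$ gives a relation of Lee--Pandharipande type \cite{LP}:
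\begin{equation}\label{LP} \ev_i^*P^a\otimes L_i^{\nu(w_i)}\otimes L_0^{\nu(\gamma)}\otimes\O\Big(-\sum_\beta\nu(\beta)\Delta_{\beta,i}\Big)\cong\ev_0^*P^a . \end{equation}
Here $\Delta_{\beta,i}$ is the part of $\Delta_\beta$ where the tail contains $i$.

Let $m(\beta)$ be the exponent of $y$ in the weight $\beta$, and put $\mu(\beta)=m(\beta)\nu(\beta)$. Since $y$ is not one of Novikov's variables, the $m(w_i)$ add up to $m(\beta)$ on a tail of weight $\beta$, and to $m(\gamma)$ on the whole curve. Raise (\ref{LP}) to the power $m(w_i)$ and multiply over the fibers of the covering, that is, over all $i$. We get an isomorphism on $M_\gamma$ itself, which shows that
\[ L_0^{\mu(\gamma)}\otimes W^\mu_\gamma(\sigma\t)=\ev_0^*P^{m(\gamma)a}\otimes W^0_\gamma(\t). \]
This says that $\sigma\J(\t)=\J^\mu(\sigma\t)$, and Lemma 1 applies. \qed

\medskip

Put $(q)_m=(1-q)\cdots(1-q^m)$, and recall Euler's $q$-exponential
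\[ e(y):=\sum_{m\geq0}\frac{y^m}{(q)_m}=\exp\sum_{k>0}\frac{y^k}{k(1-q^k)}. \]

{\tt Lemma 3.} {\em If $\f\in\L^\circ$ over $\gL$, then $e(y)\f\in\L^\circ$ over $\gL[[y]]$.}

\medskip

{\tt Proof.} Let $H_m=\sum_jq^j\Sym^j\CC^m$. The $S_m$-invariant part of $H_m$ is $1/(q)_m$. We first check two known equivariant formulas \cite{ACHL,I}:
\begin{equation}\label{string} \ft_*\frac1{1-qL_0}=\frac{H_m}{1-qL_0},\qquad \chi\Big(\M_{0,1+n};\frac1{1-qL_0}\Big)=(1-q)H_n . \end{equation}
Here $B_m=X_{0,1+n+m,d}$, and $\ft:B_m\to B_0$ forgets the $m$ {\em new} markings.

On the universal curve $\pi:B_m\to B_{m-1}$ we have $L_0=(\pi^*L_0)(s_0)$, so sections of $L_0$ pull back to sections of $L_0$. Work locally on $B_0$, where $L_0$ has a generator $z_0$. Since the genus is $0$, there is a section $z$ of $L_0$ on $B_1$ with residue $1$ along $s_0$, unique up to multiples of $z_0$. Let $z_j$ be its pull-back by the map $B_m\to B_1$ which keeps the $j$th new marking. For $j=m$, this map takes $s_0$ to $s_0$ without contracting the component of the root, so $z_m$ vanishes nowhere on $s_0$. Filtering by the order of the pole along $s_0$, we find
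\[ R\pi_*L_0^k=\bigoplus_{j=0}^kz_m^j\,L_0^{k-j},\qquad k\geq0. \]
By induction, $R\ft_*L_0^k$ is free on the monomials of degree $k$ in $z_0,\dots,z_m$. Its filtration by powers of $z_0$ is independent of the choices and has quotients $L_0^{k-j}\otimes\Sym^j\CC^m$. This is the first formula.

For $B_0=\M_{0,3}$, the same computation shows that $H^*(\M_{0,1+n};L_0^k)=\Sym^kH^0(L_0)$ and $\dim H^0(L_0)=n-1$. To $\rho\in\CC^n$ with $\sum\rho_i=0$, assign the value at the root of the differential with simple poles of residues $\rho_i$ at the other markings. For the line with markings $\zeta_i$ and root $\infty$, this value is a fixed non-zero multiple of $\sum\rho_i\zeta_i$. So the map is injective, and $H^0(L_0)\oplus\CC\cong\CC^n$ as $S_n$-modules. This is the second formula.

Now let $\f=\J(\t)$, where $\t$ is given by (\ref{generic}) with distinct variables $\la_r$. Let $\mu$ equal $b_r$ on the weights of the monomials $\la_rQ^{d(r)}y^m$, $m>0$, and $0$ on all other weights. By Lemma 1, it suffices to show that
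\[ \J^\mu(\t+y)=e(y)\J(\t). \]
Call a marking new if it carries $y$, and old if it carries a term of $\t$. The tails with the specified weights are those of degree $0$ with exactly one old marking $i$. Let $\Delta^i$ be their divisor. The twist thus replaces $L_i$ with $L_i(-\Delta^i)$ at each old marking. There are three kinds of terms with $m$ new markings.

(a) A stable map remains after the new markings are forgotten. Then $\mu(\gamma)=0$, and $L_i(-\Delta^i)=\ft^*L_i$ by the usual comparison of cotangent lines. By (i) and (\ref{string}), these terms add up to $e(y)(\J(\t)-1+q-\t)$.

(b) The degree is $0$, and there is one old marking $i$. Then $L_0\otimes L_i(-\Delta^i)$ is trivial, by (\ref{LP}) with $\ell=0$, $b=1$. So the factor $(qL_0)^{\mu(\gamma)}$ turns $L_i(-\Delta^i)^{b_r}$ into $q^{b_r}$. Since $(1-q)H_{m+1}=H_m$ as $S_m$-modules, these terms add up to $(e(y)-1)\t$.

(c) The degree is $0$, and there are no old markings. These terms have $m\geq2$, and add up to $(1-q)e(y)-(1-q+y)$.

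Together with $1-q+\t+y$, the total is $e(y)\J(\t)$. \qed

\medskip

These two lemmas are all that is needed for Theorem 1 on $\L^\circ$. To reach the whole cone $\L$, we apply them to tangent vectors. For $\f\in\L^\circ$, let $T_\f$ consist of those $\bv\in\K$ for which $\f+y\bv$ satisfies (\ref{test}) modulo $y^2$. It is a closed $\gL$-submodule which projects bijectively onto $\K_+$.

\medskip

{\tt Proposition} (cf. \cite{VII,VIII}). {\em {\rm (a)} The space $T_\f$ contains $\f/(1-q)$ and is invariant under translations. In particular, it is a $\D_q$-module.

{\rm (b)} The spaces $T_\f$ are exactly the spaces $T_t$.

{\rm (c)} If $\g\in(1-q)T_t$ and $\g\equiv1-q$, then $\g\in\L^\circ$ and $T_\g=T_t$.}

\medskip

{\tt Proof.} Part (a) is Lemmas 3 and 2 modulo $y^2$. Since $T_\f$ is a graph over $\K_+$, iteration then gives:
\begin{itemize}
\item[$(*)$] vectors of $T_\f$ which form a $\gL[q,q^{-1}]$-basis of $\K_+$ modulo $\gL_+$ generate $T_\f$ over $\gL[q,q^{-1}]$.
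\end{itemize}
In particular, $T_{\J(t)}=T_t$.

(b) The value $\J(\sum\tau_\alpha\phi_\alpha)$ is a power series in the $\Psi^k\tau_\alpha$. For small $\bs=\sum\tau_\alpha(q)\phi_\alpha\in\K_+$, let $G(\bs)$ be the result of substituting $\Psi^k(\tau_\alpha(q))$ into this series, where $\Psi^kq=q^k$. We claim that $G(\bs)\in\L^\circ$ and $T_{G(\bs)}=T_{\bs(1)}$.

Both claims amount to instances of (\ref{test}), so by splitting we may take $\bs=\sum y_rq^{b_r}\phi_{\alpha_r}$ with distinct variables $y_r$. Then $G(\bs)=A\,\J(\bs(1))$, where $A$ is the substitution $y_r\mapsto q^{b_r}y_r$. By Lemma 2, applied to each $y_r$, the operator $A$ preserves $\L^\circ$, and so it maps $T_{\bs(1)}$ into $T_{G(\bs)}$. But $A$ is also a translation, so it maps $T_{\bs(1)}$ onto itself by (a). Both spaces are graphs, hence they coincide. Finally, $[G(\bs)]_+=1-q+\bs+\cdots$, so every point of $\L^\circ$ is some $G(\bs)$.

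(c) We have $\g=(1-q)S_t^{-1}(1+\bw)$ with small $\bw\in\K_+$. Since $S_t^{-1}1=1+t/(1-q)+\cdots$,
\begin{equation}\label{chart} [\g]_+=1-q+t+(1-q)\bw+\cdots. \end{equation}
So $[\g]_+$ determines $t$ and $\bw$. The point $\f\in\L^\circ$ with $[\f]_+=[\g]_+$ lies in $(1-q)T_\f=(1-q)T_{t'}$ for some $t'$, by (a) and (b). Hence $t'=t$ and $\f=\g$. \qed

\medskip

Given a Laurent polynomial $E=\sum\eps_{a,b}\,u^aq^b$ in $u_1,\dots,u_K,q$ with coefficients in $\gL_+$, define
\[ U_E\sum_d\f_dQ^d:=\sum_d\f_dQ^d\exp\Big(\sum_{k>0}\sum_{a,b}\frac{\Psi^k(\eps_{a,b})\,P^{ka}q^{k(a.d+b)}}{k(1-q^k)}\Big). \]
When $E=\eps D$ has coefficients independent of $Q$, this is the operator
\[ e^{\textstyle\sum_{k>0}\Psi^k(\eps D(Pq^{kQ\p_Q},q))/k(1-q^k)} \]
of \cite{VIII}, and its inverse is $U_{-E}$.

\medskip

{\tt Theorem 1} (Givental). {\em The operator $U_E$ preserves $\L^\circ$ and $\L$.}

\medskip

{\tt Proof.} Let $\f\in\L^\circ$. By splitting, we may assume that $E=\sum_ry_ru^{a_r}q^{b_r}$ with new variables $y_r$. Then
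\[ U_E=\prod_re(y_rA_r),\qquad A_r=q^{b_r}P^{a_r}q^{a_rQ\p_Q}. \]
For each factor in turn, Lemma 3 gives $e(y)\f\in\L^\circ$, and Lemma 2 then gives $e(yA)\f\in\L^\circ$. Thus $U_E$ preserves $\L^\circ$.

Applying this over $\gL[y]/y^2$, we get $U_ET_\f\subset T_{U_E\f}$. By part (b) of the Proposition, $\L$ is the union of the spaces $(1-q)T_\f$, so it is preserved too. \qed

\section*{Examples}

{\tt Example 1: $X=pt$.} Lemma 3, followed by Lemma 2 with $A=q$, produces the point
\[ (1-q)e(qy)=1-q+(qy-y^2)+\frac{y^2}{1-q^2}+O(y^3). \]
The correction $-y^2$ to the input is explained by (\ref{step}). In weight $y^2$ we have $\mu=2$ and the stack $pt/S_2$, on which $L_0=\sgn$ and $L_1L_2=1$. The two steps from $\mu=0$ to $\mu=2$ contribute $\bu=1$ and $\bu=q\,(\sgn)^{S_2}=0$.

\medskip

{\tt Example 2: $X=\CC P^1$.} Let $P=\O(-1)$. The coefficient of $Q$ in $\J(0)$ is $1/(1-qP^2)=(1-q)/(1-qP)^2$. Theorem 1 with $E=yu$ therefore predicts that the coefficient of $Qy$ in $\J(yP)$ is $qP/(1-qP)^2$. Indeed, $X_{0,2,1}=\CC P^1\times\CC P^1$, and (\ref{LP}) reads $L_0=\ev_0^*P\otimes\ev_1^*P^{-1}$. Hence
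\[ (\ev_0)_*\frac{\ev_1^*P}{1-qL_0}=\sum_{k\geq0}q^kP^k\,\chi(\CC P^1;\O(k-1))=\sum_{k\geq0}k\,q^kP^k=\frac{qP}{(1-qP)^2}. \]

\section*{Reconstruction theorems}

Let the monomials $P^a$ form a basis of the subring $K^0(X)_{pr}\subset K^0(X)\otimes\QQ$ generated by line bundles.

\medskip

{\tt Theorem 2} (Givental's explicit reconstruction). {\em Let $I=\sum_dI_dQ^d\in\L$. For all $\eps_a\in\gL_+$ and all $c_a\in\gL[q,q^{-1}]$, the series
\begin{equation}\label{family} \sum_dI_dQ^d\,e^{\textstyle\sum_{k>0}\sum_a\Psi^k(\eps_a)P^{ka}q^{k(a.d)}/k(1-q^k)}\sum_ac_a(q)P^aq^{a.d} \end{equation}
lies in $\L$, and so does the same series without the last factor.

Suppose in addition that $K^0(X)_{pr}=K^0(X)\otimes\QQ$, and that $I\in\L^\circ$ or, more generally, that $I/(1-q)$ is invertible in $\K_+$ modulo $\gL_+$. Then every point of $\L$ has the form {\rm (\ref{family})}.}

\medskip

The condition on $I$, which excludes for instance $I=0$, is implicit in \cite{VIII}. Reducing (\ref{family}) modulo $\gL_+$ shows that it is necessary.

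\medskip

{\tt Proof.} Choose $\f\in\L^\circ$ with $I\in(1-q)T_\f$, and put $E=\sum\eps_au^a$. By Theorem 1, $U_EI\in\L$; this is the series without the last factor. Write $T_{U_E\f}=T_{t(\eps)}$. By the Proposition and the inclusion $U_ET_\f\subset T_{U_E\f}$, the vectors
\[ \bv_a:=U_E\big(P^aq^{aQ\p_Q}I\big)/(1-q) \]
lie in the $\gL[q,q^{-1}]$-module $T_{t(\eps)}$. The series (\ref{family}) equals $(1-q)\sum c_a\bv_a$, and hence lies in $(1-q)T_{t(\eps)}\subset\L$.

Under the additional hypotheses, the vectors $\bv_a\equiv P^aI/(1-q)$ generate $T_{t(\eps)}$ by $(*)$. Moreover, $[U_E\f]_+=1-q+\sum\eps_aP^a+\cdots$, so (\ref{chart}) gives $t(\eps)=\sum\eps_aP^a+\cdots$. By iteration, every small $t$ is some $t(\eps)$. \qed

\medskip

The variant with non-permutable inputs (Theorem 3 of \cite{VIII}) is a special case. Adjoin to $\gL$ formal parameters $\tau_a$ annihilated by all $\Psi^k$ with $k>1$, and replace $\eps_a$ with $\eps_a+\tau_a$. This inserts into (\ref{family}) the factor $\exp(\sum\tau_aP^aq^{a.d}/(1-q))$. The result lies in $(1-q)T_{t(\eps)+\tau'}$, where $\tau'$ belongs to the ideal generated by the $\tau_a$. Permutations which move a marking carrying $\tau'$ have zero trace. So $\tau'$ is a non-permutable input, and these are the ruling spaces of the cone $\L_{t(\eps)}$ of \cite{VII}. Under the additional hypotheses of Theorem 2, all pairs $(t(\eps),\tau')$ occur.

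\medskip

{\tt Remarks.} The theorems and the Proposition are Givental's \cite{VII,VIII}. Their versions in ordinary quantum K-theory are in \cite{GiTo,GiE}, and a generalization is in \cite{X}. All the earlier proofs of Theorems 1 and 2 known to us go through the adelic characterization. They thereby depend on the virtual Kawasaki formula, the twisted theory of $X\times B\ZZ_m$, the Riemann--Roch theorem of fake quantum K-theory \cite{Co}, and the structure of the cohomological cone. None of these is used above, and no function is expanded near a root of unity. For the $\D_q$-module property in the ordinary theory, with very ample line bundles, Iritani--Milanov--Tonita \cite{IMT} have a different non-adelic proof, by localization on graph spaces.

The ingredients of our argument have the following sources. Inclusion--exclusion along boundary divisors entered quantum K-theory in Givental's proof of the WDVV equation \cite{GiK}, and is used in \cite{VII} to compare descendants with ancestors. Trading tails for markings at the cost of a shift of the input is the pattern of the quasimap wall-crossing of Ciocan-Fontanine--Kim \cite{CFK}, carried over to K-theory by Tseng--You \cite{TY} and Zhang--Zhou \cite{ZZ}. Relation (\ref{LP}) is a combination of the divisor relations on which Lee--Pandharipande \cite{LP} based their own reconstruction theorem. The second formula in (\ref{string}) is from \cite{I}, and the first is a genus-0 case of the string equation of Amini--Chou--Herr--Lee \cite{ACHL}. For $X=pt$, Lemma 2 is a form of the theorem of Kontsevich--Soibelman \cite{KS} that quadratic twists preserve admissible series. What we have not seen elsewhere is Lemma 1, together with its use to turn relations between line bundles into symmetries of the cone.

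\begin{thebibliography}{99}

\bibitem{ACHL} K. Amini, Y.-C. Chou, L. Herr, Y.-P. Lee. {\em Permutation-equivariant string and dilaton equations in quantum K-theory.} arXiv:2612.09614.

\bibitem{CFK} I. Ciocan-Fontanine, B. Kim. {\em Wall-crossing in genus zero quasimap theory and mirror maps.} arXiv:1304.7056.

\bibitem{Co} T. Coates. {\em Riemann--Roch theorems in Gromov--Witten theory.} PhD thesis, Berkeley, 2003.

\bibitem{Cos} K. Costello. {\em Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products.} Ann. of Math. 164 (2006), 561--601.

\bibitem{GiK} A. Givental. {\em On the WDVV equation in quantum K-theory.} Michigan Math. J. 48 (2000), 295--304.

\bibitem{GiE} A. Givental. {\em Explicit reconstruction in quantum cohomology and K-theory.} arXiv:1506.06431.

\bibitem{I} A. Givental. {\em Permutation-equivariant quantum K-theory I. Definitions. Elementary K-theory of $\M_{0,n}/S_n$.} arXiv:1508.02690.

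\bibitem{VII} A. Givental. {\em Permutation-equivariant quantum K-theory VII. General theory.} arXiv:1510.03076.

\bibitem{VIII} A. Givental. {\em Permutation-equivariant quantum K-theory VIII. Explicit reconstruction.} arXiv:1510.06116.

\bibitem{X} A. Givental. {\em Permutation-equivariant quantum K-theory X. Quantum Hirzebruch--Riemann--Roch in genus 0.} SIGMA 16 (2020), 031.

\bibitem{GiTo} A. Givental, V. Tonita. {\em The Hirzebruch--Riemann--Roch theorem in true genus-0 quantum K-theory.} In: Symplectic, Poisson, and noncommutative geometry, MSRI Publ. 62, 2014.

\bibitem{IMT} H. Iritani, T. Milanov, V. Tonita. {\em Reconstruction and convergence in quantum K-theory via difference equations.} arXiv:1309.3750.

\bibitem{KS} M. Kontsevich, Y. Soibelman. {\em Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants.} arXiv:1006.2706.

\bibitem{Lee} Y.-P. Lee. {\em Quantum K-theory I: Foundations.} Duke Math. J. 121 (2004), 389--424.

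\bibitem{LP} Y.-P. Lee, R. Pandharipande. {\em A reconstruction theorem in quantum cohomology and quantum K-theory.} arXiv:math/0104084.

\bibitem{TY} H.-H. Tseng, F. You. {\em K-theoretic quasimap invariants and their wall-crossing.} arXiv:1602.06494.

\bibitem{ZZ} M. Zhang, Y. Zhou. {\em K-theoretic quasimap wall-crossing.} arXiv:2012.01401.

\end{thebibliography}

\end{document}
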